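\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bI}{\mathbb I}
\newcommand{\be}{\boldsymbol e}
\newcommand{\ii}{\boldsymbol i}
\newcommand{\bJ}{\boldsymbol J}
\newcommand{\eF}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\ssf}{\mathsf s}
\newcommand{\CP}{\mathsf{C_{=}P}}
\newcommand{\SP}{\#\mathsf P}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Schubert calculus for an indefinite hermitian form]{Schubert calculus on the flag manifolds of an indefinite hermitian form}
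\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicolaescu proved that each Schubert class of the hermitian lagrangian Grassmannian is a product of basic classes of odd degree. We generalize this to an integral, equivariant Giambelli formula for isotropic subspaces of any dimension in a hermitian space of any signature. We also compute the Schubert classes of all isotropic flag manifolds, and give a signed formula for all structure constants of the Grassmannians. Its cancellations cannot be removed unless the polynomial hierarchy collapses: deciding whether a structure constant vanishes is $\CP$-complete.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $1\le k\le n\le q$. A subspace of $V=\bC^n\oplus\bC^q$ is \emph{isotropic} if the hermitian form
\[
\langle u\oplus u',v\oplus v'\rangle=(u,v)-(u',v')
\]
vanishes on it. We write $\IG=\IG_k(n,q)$ for the compact real manifold of $k$-dimensional isotropic subspaces. Its points are the graphs of the isometries $S:D\to\bC^q$ defined on $k$-dimensional subspaces $D\subset\bC^n$.

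For $k=n=q$ this is Arnold's identification \cite{Ar} of the hermitian lagrangian Grassmannian with $U(n)$. In that case Nicolaescu \cite{N} determined the Schubert calculus completely. The Schubert classes are indexed by the sets $I=\{i_1<\dots<i_m\}\subset\{1,\dots,n\}$. The basic classes $\alpha_i$ are transgressions of Chern classes, and
\begin{equation*}
\alpha_I=\alpha_{i_1}\cup\dots\cup\alpha_{i_m}.\tag{$*$}
\end{equation*}
Cibotaru \cite{Ci} carried this over to lagrangians in Hilbert space, and Horie \cite{Ho} recently used it to compute the odd Koschorke classes.

These works all concern lagrangian subspaces. For the other flag manifolds of $U(n,q)$, the additive topology of the Schubert cells belongs to the classical theory of real flag manifolds \cite{BS,DKV,Ko}, but we know of no earlier analogue of $(*)$. As soon as $k<n$, special classes of even degree appear, and Schubert classes are no longer monomials.

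The Schubert classes $\sigma_A$ of $\IG$ are indexed by the $k$-element sets $A\subset\{\pm1,\dots,\pm n\}$ containing no two opposite elements. There are even special classes $h_j$, the Segre classes of the bundle $D$, and odd special classes $\omega_j$ of degree $2(q-k+j)-1$. Our first main result, Theorem \ref{th:G}, is the Giambelli formula
\begin{equation*}
\sigma_A=\Phi\Bigl(\ \prod_{a\in A,\ a>0}z_a^{a-1}\prod_{a\in A,\ a<0}z_a^{n+a}\prod_{\substack{a,b\in A\\ a<b,\ a+b<0}}(z_a-z_b)\Bigr).\tag{$\dag$}
\end{equation*}
Here $\Phi$ replaces $z_a^p$ by $\omega_{p+1}$ if $a>0$ and by $h_{p-k+1}$ if $a<0$. The formula holds over $\bZ$ for all $k,n,q$, and for $k=n=q$ it reduces to $(*)$. We prove it equivariantly, so it is also a degeneracy locus formula for arbitrary bundles. Theorem \ref{th:flag} then computes the Schubert classes of every flag manifold of $U(n,q)$, up to the choice of their orientations.

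Formula $(\dag)$ is the hermitian counterpart of the theta polynomials of Buch, Kresch and Tamvakis \cite{BKT} for symplectic Grassmannians; see also \cite{AF}. There a pair with $a+b>0$ contributes a raising operator $(1-R)/(1+R)$, and the other pairs contribute $1-R$. Here the pairs of the first kind contribute nothing, and the positive indices anticommute.

The identity $(*)$ is also a multiplication table, with entries $0$ and $\pm1$. One would therefore like a Littlewood--Richardson rule for the constants in
\[
\sigma_A\sigma_B=\sum_C c_{AB}^C\,\sigma_C,
\]
that is, a description of $|c_{AB}^C|$ as a number of combinatorial objects. Theorem \ref{th:prod} gives a signed formula for all these constants, and shows that they do not depend on $q$. Our second main result, Theorem \ref{th:graph}, says that every coefficient of the polynomial
\begin{equation*}
\prod_{\{u,v\}\text{ an edge of }\Gamma}(y_u-y_v)\tag{$\ddag$}
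\end{equation*}
of every multigraph $\Gamma$ is, up to sign, a constant $c_{AB}^C$ with $n$ polynomial in the size of $\Gamma$. It follows that the desired rule does not exist unless the polynomial hierarchy collapses (Corollary \ref{cor:hard}). This last conclusion is conditional. Its formulation follows the work of Ikenmeyer, Pak and Panova \cite{IPP} on characters of the symmetric groups.

The proof of $(\dag)$ develops an idea from \cite{N}, where the basic cycles are put in general position by attaching them to distinct eigenvalues $\rho_a$. We do this to every incidence condition, including the coisotropic ones. Distinct eigenvalues then force exactly the pairs of vectors with $a+b>0$ to be orthogonal. The other orthogonality relations have to be imposed, and their Euler classes are the factors $z_a-z_b$. A torus action takes care of the signs.

Sections \ref{s:1} and \ref{s:2} introduce the cells and the special classes. Section \ref{s:3} proves $(\dag)$, and Section \ref{s:4} treats flags. Section \ref{s:5} contains the product formula, and Section \ref{s:6} the result on graph polynomials. The material from complexity theory is in the appendix.

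\section*{Notations and conventions}

\begin{itemize}
\item $\ii=\sqrt{-1}$ and $\bI_n=\{-n,\dots,-1,1,\dots,n\}$. For $A\subset\bI_n$, the sets of its positive and negative elements are $A^+$ and $A^-$.
\item $E=\bC^n$ has the unitary basis $\ve_1,\dots,\ve_n$. We write $E'=\bC^q=E\oplus E_0$, so that $V=E\oplus E'$. The inner product $(\cdot,\cdot)$ is linear in the first variable, and $\perp$ always refers to it.
\item The torus $T=U(1)^n$ acts diagonally on both copies of $E$, and $K=T\times U(E_0)$.
\item Cohomology has integer coefficients. We set $t_i=c_1((\bC\ve_i)^*)\in H_K^2(\mathrm{pt})$. Our formulas descend to ordinary cohomology on setting $t_i=0$.
\item $[x^\alpha]f$ is the coefficient of $x^\alpha$ in $f$.
\end{itemize}

\section{Isotropic subspaces}\label{s:1}

Put $\be_{\pm j}=\ve_j\oplus(\pm\ve_j)\in V$. Then $\langle\be_a,\be_b\rangle=2\delta_{a,-b}$, and the form is negative definite on $E_0$. Consider the ordered list
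\[
\be_{-n},\dots,\be_{-1},\ E_0,\ \be_1,\dots,\be_n .
\]
Let $G_a$ be the span of $\be_a$ and everything to its right, and $G^a$ the span of $\be_a$ and everything to its left. If $F\in\IG$ is the graph of $S:D\to E'$ and $v\in D$, then
\begin{equation}\label{eq:inc}
v\oplus Sv\in G_a\iff
\begin{cases}
Sv=v\ \text{ and }\ v\perp\ve_1,\dots,\ve_{a-1}, & a>0,\\
Sv-v\perp\ve_{|a|+1},\dots,\ve_n, & a<0.
\end{cases}
\end{equation}

A set $A\subset\bI_n$ is \emph{admissible} if $\#A=k$ and $A\cap(-A)=\emptyset$. We write $A\le B$ if, for each $i$, the $i$-th smallest element of $A$ is at most that of $B$. The \emph{Schubert cell} and the \emph{opposite cell} of $A$ are
\begin{align*}
W_A&=\bigl\{F:\ \dim F\cap G_a=\#\{b\in A:b\ge a\}\ \text{ for all }a\in\bI_n\bigr\},\\
Y_A&=\bigl\{F:\ \dim F\cap G^a=\#\{b\in A:b\le a\}\ \text{ for all }a\in\bI_n\bigr\}.
\end{align*}
Both contain $\Lambda_A=\operatorname{span}\{\be_a:a\in A\}$. The map $\bJ(v\oplus v')=v\oplus(-v')$ carries $W_{-A}$ to $Y_A$, and it is $K$-equivariantly isotopic to the identity.

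We use two standard facts about the Bruhat decomposition \cite{BT,DKV,Pr}. First, the cells $W_A$ are the orbits of the stabilizer of $G_\bullet$ in $U(n,q)$, a minimal parabolic subgroup with maximal compact subgroup $K$. Second, the closure of $W_A$ is
\begin{equation}\label{eq:cl}
X_A=\bigsqcup_{B\ge A}W_B=\bigl\{F:\ \dim F\cap G_a\ge\#\{b\in A:b\ge a\}\ \text{ for all }a\bigr\}.
\end{equation}

Each $F\in Y_A$ has a unique basis of the form
\begin{equation}\label{eq:ech}
u_a=\be_a+y_{a0}+\sum_{b<a,\ b\notin A}y_{ab}\be_b,\qquad a\in A,
\end{equation}
where $y_{a0}\in E_0$, and $y_{a0}=0$ if $a<0$. We call a pair $(a,b)$ occurring in this sum \emph{free} if $-b\notin\{c\in A:c\ge a\}$.

\begin{lemma}\label{lem:cell}
{\rm(a)} The functions $r_a=-\operatorname{Im}y_{a,-a}$ and $y_{a0}$, for $a\in A^+$, together with the $y_{ab}$ for free pairs $(a,b)$, identify $Y_A$ with a representation of $K$.

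{\rm(b)} $X_A\cap Y_B=\emptyset$ unless $B\ge A$. Moreover $X_A\cap Y_A=\{\Lambda_A\}$, and $W_A$ and $Y_A$ have complementary tangent spaces at this point.
\end{lemma}

\begin{proof}
(a) For $a\le c$ in $A$, reading absent coefficients as $0$, we have
\[
\langle u_a,u_c\rangle=2y_{a,-c}+2\overline{y_{c,-a}}+2\sum_{\pm b\notin A}y_{ab}\overline{y_{c,-b}}-(y_{a0},y_{c0}).
\]
If $a+c<0$, every term is absent. If $a+c>0$, the equation $\langle u_a,u_c\rangle=0$ expresses $y_{a,-c}$ (for $a<c$) or $\operatorname{Re}y_{a,-a}$ (for $a=c$) through the listed functions. The group $K$ acts trivially on $r_a$. It acts on $y_{a0}$ as on $\Hom(\bC\ve_a,E_0)$, and on $y_{ab}$ as on $\Hom(\bC\ve_{|a|},\bC\ve_{|b|})$.

(b) Let $F\in Y_B$. The last nonzero component of a vector in $F\cap G_a$ has index $b\in B$ with $b\ge a$. Hence $\dim F\cap G_a\le\#\{b\in B:b\ge a\}$, which proves the first claim. If $F\in X_A\cap Y_A$ and $a\in A$, then $\dim F\cap G_a+\dim F\cap G^a\ge k+1$. So $F$ contains $G_a\cap G^a=\bC\be_a$.

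Finally, $T_{\Lambda_A}\IG$ is cut out of $\Hom(\Lambda_A,V/\Lambda_A)$ by the equations $y_{a,-c}+\overline{y_{c,-a}}=0$, $a,c\in A$. It splits into the part with $b<a$ and the part with $b>a$, where $E_0$ has index $0$. These parts are the tangent spaces of $Y_A$ and $W_A$.
\end{proof}

We orient $Y_A$ by the real coordinates $r_a$, in increasing order of $a$, and the complex orientation of the remaining ones. This co-orients $W_A$. Set
\[
d(A)=\dim Y_A=\operatorname{codim}W_A .
\]
The cells are semialgebraic, so \eqref{eq:cl} shows that $B>A$ implies $d(B)>d(A)$. The union $Y^d$ of the opposite cells of dimension at most $d$ is closed.

\section{The special classes}\label{s:2}

Let $\pi:\bP(D)\to\IG$ be the bundle of lines $\ell\subset D$, and let $z=c_1(\ell^*)$. Denote by $x_1,\dots,x_k$ the Chern roots of $D^*$.

The unit sphere bundle of $\Hom(\ell,E')$ has two equivariant sections: the restriction of $S$, and the inclusion $\iota:\ell\subset E\subset E'$. For $|\rho|=1$, the image of $\rho\iota$ is a submanifold with normal bundle
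\begin{equation}\label{eq:normal}
\bR\,\ii\rho\iota\ \oplus\ \Hom(\ell,\ell^\perp),\qquad \ell^\perp\subset E',
\end{equation}
which we orient in the evident way. Pulling back its Thom class by $S$ gives a class
\[
\xi\in H_K^{2q-1}(\bP(D)).
\]
By homotopy, $\xi$ does not depend on $\rho$. For each $\rho$ it lifts to a class supported on the set where $S|_\ell=\rho\iota$. The \emph{special classes} are
\[
h_j=\pi_*(z^{j+k-1}),\qquad \omega_j=\pi_*(\xi z^{j-1}).
\]
Thus $h_j$ is the complete symmetric polynomial in $x_1,\dots,x_k$, and $h_j=0$ for $j<0$. The relation $\prod_i(z-x_i)=0$ gives
\begin{equation}\label{eq:rec}
\sum_{i=0}^k c_i(D)\,\omega_{j-i}=0,\qquad j>k.
\end{equation}
In ordinary cohomology $z^n=0$, so there $\omega_j=0$ for $j>n$.

Given an admissible set $A$, define a $\bZ[t]$-linear map on polynomials in the variables $z_a$, $a\in A$, by
\[
\Phi\Bigl(\prod_{a\in A}z_a^{p_a}\Bigr)=\prod_{a\in A^+}\omega_{p_a+1}\prod_{a\in A^-}h_{p_a-k+1}.
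\]
Products of odd classes are taken in increasing order of $a$.

Let $\Pi:\bP^A\to\IG$ be the fibre product of copies of $\bP(D)$ indexed by $A$. It carries lines $\ell_a$ and classes $z_a,\xi_a$. By the K\"unneth formula for fibre integrals,
\begin{equation}\label{eq:push}
\Phi(P)=\Pi_*\Bigl(P\prod_{a\in A^+}\xi_a\Bigr).
\end{equation}

\section{A Giambelli formula}\label{s:3}

For $1\le j\le n$ and admissible $A$, set
\[
g_j(z)=\prod_{i<j}(z-t_i),\qquad g_{-j}(z)=\prod_{i>j}(z-t_i),
\]
\[
P_A=\prod_{a\in A}g_a(z_a)\prod_{\substack{a,b\in A\\ a<b,\ a+b<0}}(z_a-z_b).
\]

\begin{theorem}[Giambelli formula]\label{th:G}
Each co-oriented variety $X_A$ is an integral cycle. The dual classes $\sigma_A\in H_K^{d(A)}(\IG)$ form a basis over $H_K^*(\mathrm{pt})$, and
\[
\sigma_A=\Phi(P_A).
\]
\end{theorem}

\begin{proof}
The plan is to localize $\Phi(P_A)$ near $X_A$, and then to evaluate it on the opposite cells. Choose distinct unit complex numbers $\rho_a\ne-1$, $a\in A$. Let $v_a$ span $\ell_a$, and let $Z_\rho\subset\bP^A$ be the solution set of the system
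\begin{equation}\label{eq:sys}
\begin{aligned}
&Sv_a=\rho_av_a,\quad v_a\perp\ve_1,\dots,\ve_{a-1}, &&\quad a\in A^+,\\
&Sv_a-\rho_av_a\perp\ve_{|a|+1},\dots,\ve_n, &&\quad a\in A^-,\\
&v_a\perp v_b, &&\quad a<b,\ a+b<0 .
\end{aligned}
\end{equation}
The equation $Sv_a=\rho_av_a$ carries the class $\xi_a$. Each of the others is the vanishing of an invariant section of $\Hom(\ell_a,\bC\ve_i)$ or $\Hom(\ell_a,\ell_b)$, with Euler class $z_a-t_i$ or $z_a-z_b$. The product of all these classes is the integrand in \eqref{eq:push} for $P=P_A$. Hence $\Phi(P_A)$ lifts to a class supported on $\Pi(Z_\rho)$. We will establish three facts.

\begin{enumerate}
\item[\bf A.] On $Z_\rho$ the vectors $v_a$ are pairwise orthogonal. If the $\rho_a$ are close enough to $1$, then $\Pi(Z_\rho)$ lies in any prescribed neighborhood of $X_A$.
\item[\bf B.] The system has exactly one solution in $\Pi^{-1}(Y_A)$. Its linearization along $\Pi^{-1}(Y_A)$ at that point is injective.
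\item[\bf C.] This linearization is an orientation preserving isomorphism.
\end{enumerate}

Let us first deduce the theorem. Put $d=d(A)$. By Lemma \ref{lem:cell}(a) and the Thom isomorphism, $H_K^*(Y^j,Y^{j-1})$ is free over $H_K^*(\mathrm{pt})$, with one generator of degree $j$ for each $j$-cell. In particular, the restriction
\begin{equation}\label{eq:inj}
H_K^d(\IG)\to H_K^d(Y^d)
\end{equation}
is injective. Let $\tau_A\in H_K^d(Y^d)$ be the image of the generator attached to the oriented cell $Y_A$.

By Lemma \ref{lem:cell}(b), the compact set $Y^d\setminus Y_A$ misses $X_A$. By {\bf A} it also misses $\Pi(Z_\rho)$ for suitable $\rho$. By {\bf B}, the restriction of $\Phi(P_A)$ to $Y^d$ is then supported at one point of $Y_A$. So it equals $\tau_A$ times the local degree of the system, and this degree is $1$ by {\bf C}.

Thus every $\tau_A$ extends to $\IG$. The differential of the cellular cochain complex of the filtration $Y^\bullet$ therefore vanishes, and the classes $\Phi(P_A)$ form a basis of $H^*(\IG)$. By Leray--Hirsch they form a basis equivariantly. Applying $\bJ$, we see that the cellular boundary of every $W_A$ vanishes as well.

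The manifold $\IG$ is orientable, being homogeneous under $U(n)\times U(q)$ with connected isotropy group. So the cycle $X_A$ has a dual class in
\[
H^d(\IG,\IG\setminus X_A)=H_K^d(\IG,\IG\setminus X_A),
\]
where the equality holds because the lower relative groups vanish. By Lemma \ref{lem:cell}(b), its image $\sigma_A$ also restricts to $\tau_A$ on $Y^d$. The injectivity of \eqref{eq:inj} gives $\sigma_A=\Phi(P_A)$.

\smallskip\noindent{\bf Proof of A.} Let $a<b$ and $a+b>0$. Then $b>0$, $Sv_b=\rho_bv_b$, and $v_b$ lies in the span of $\ve_b,\dots,\ve_n$. The vector $Sv_a-\rho_av_a$ is zero if $a>0$. If $a<0$ it is orthogonal to that span, because $b>|a|$. Since $S$ is an isometry,
\[
0=(Sv_a-\rho_av_a,v_b)=\rho_b(Sv_a,Sv_b)-\rho_a(v_a,v_b)=(\rho_b-\rho_a)(v_a,v_b).
\]
Hence all the $v_a$ are orthogonal, and they form a basis of $D$.

Now consider a limit of points of $Z_\rho$ as all $\rho_a\to1$. Its lines are still orthogonal, and $v_a\oplus Sv_a\in G_a$ by \eqref{eq:inc}. It therefore lies over $X_A$, by \eqref{eq:cl}. The compactness of $\bP^A$ finishes the proof.

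\smallskip\noindent{\bf Proof of B.} One solution over $Y_A$ is
\begin{equation}\label{eq:sol}
v_a=\ve_{|a|},\qquad Sv_a=\rho_av_a\ \ (a>0),\qquad Sv_a=-v_a\ \ (a<0).
\end{equation}
We prove uniqueness by induction on $n$, the case $A=\emptyset$ being trivial. Take a solution with $F\in Y_A$. For $|a|<n$ the system gives
\begin{equation}\label{eq:last}
(Sv_a,\ve_n)=\rho_a(v_a,\ve_n).
\end{equation}

Suppose $n\notin A$. No vector of $F$ has an $\be_n$-component, so $(Sv,\ve_n)=-(v,\ve_n)$ on $D$. Since $\rho_a\ne-1$, equation \eqref{eq:last} shows that $v_a$ and $Sv_a$ are orthogonal to $\ve_n$ for $|a|<n$. If $-n\in A$, then $u_{-n}=\be_{-n}\in F$, so $\ve_n\in D$ and $S\ve_n=-\ve_n$. The orthogonality in {\bf A} then forces $\ell_{-n}=\bC\ve_n$.

Suppose $n\in A$. The system gives $\ell_n=\bC\ve_n$ and $S\ve_n=\rho_n\ve_n$. By {\bf A}, the other $v_a$ and $Sv_a$ are again orthogonal to $\ve_n$. As $\rho_n\neq-1$, these $v_a\oplus Sv_a$ span the space of vectors of $F$ with no $\be_n$-component.

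In every case, the vectors $v_a\oplus Sv_a$ with $|a|<n$ span the same subspace as the vectors $u_a$ of \eqref{eq:ech} with $|a|<n$. This subspace is a point of the cell $Y_{A\setminus\{\pm n\}}$ in signature $(n-1,q-1)$, and it solves the corresponding system. Uniqueness follows by induction.

This argument, including the orthogonality in {\bf A}, is linear algebra in which we divide only by the constants $1+\rho_a$ and $\rho_b-\rho_a$. It therefore applies modulo $\theta^2$ to a path in $\Pi^{-1}(Y_A)$, with real parameter $\theta$, which satisfies the system modulo $\theta^2$. Such a path is constant modulo $\theta^2$. This is the asserted injectivity.

\smallskip\noindent{\bf Proof of C.} The point \eqref{eq:sol} is fixed by $T$, so the linearization is $T$-equivariant. It respects the splittings of its source and target into fixed and moving parts.

The fixed part of the source has the coordinates $r_a$. That of the target is the sum of the real lines in \eqref{eq:normal}. On the fixed locus of $Y_A$ we have $S\ve_a=e^{\ii\phi_a}\ve_a$ with $r_a=\tan(\phi_a/2)$. So on the fixed parts the linearization is diagonal with positive entries.

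Write $(a;b)$ for the complex representation $\Hom(\bC\ve_{|a|},\bC\ve_{|b|})$, and fix $a\in A$. By \eqref{eq:normal} and \eqref{eq:sys}, the equations with first vector $v_a$ contribute the following summands to the moving part of the target:
\begin{itemize}
\item $\Hom(\bC\ve_a,E_0)$, if $a>0$;
\item $(a;b)$ for $b\in\bI_n$ with $b<a$ and $b\ne-a$;
\item $(a;c)$ for $c\in A$ with $c>a$ and $a+c<0$.
\end{itemize}
Remove the summands that correspond to the coordinates $y_{a0}$ and to the free pairs $(a,b)$. From the second family there remain the indices $b\in A$ with $b<a$, and the indices $b=-c$ with $c\in A$, $c>a$ and $a+c>0$. Together with the third family, these give $(a;c)$ once for each $c\in A\setminus\{a\}$. Their sum is the tangent space of the fibre of $\bP(D)$ at $\ell_a$.

Thus the moving parts of the source and the target are isomorphic complex representations. In particular the linearization is bijective. The two moving parts have the same Euler class, which is nonzero in $\bZ[t]$. Reversing an orientation changes the sign of this class, so the linearization preserves orientations.
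\end{proof}

\begin{corollary}\label{cor:ring}
$H_K^*(\IG)=H_K^*(\Gr_k(E))\otimes\Lambda[\omega_1,\dots,\omega_k]$.
\end{corollary}

\begin{proof}
There is no torsion, so $\omega_j^2=0$. By Theorem \ref{th:G} and \eqref{eq:rec}, the right side maps onto the left side. Both are free of rank $2^k\binom nk$.
\end{proof}

\begin{corollary}\label{cor:max}
Let $k=n$, and let $\alpha_i$ be the Schubert class with $A^+=\{i\}$. If $A^+=\{i_1<\dots<i_m\}$, then $\sigma_A=\alpha_{i_1}\cdots\alpha_{i_m}$ in $H_K^*(\IG)$. In ordinary cohomology $\alpha_i=\omega_i$.
\end{corollary}

\begin{proof}
For $a=-j\in A$, the elements $b\in A$ with $b>a$ and $a+b<0$ are the $j-1$ elements with $|b|<j$. So $g_a(z_a)\prod_b(z_a-z_b)$ is monic of degree $n-1$ in $z_a$, and integrating out $z_a$ turns it into $1$. Do this for the negative elements in increasing order. What remains is $\prod_{i\in A^+}\pi_*(\xi g_i(z))$.
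\end{proof}

For $q=n$ and $t=0$ this is Nicolaescu's formula $(*)$.

\begin{ex}
Let $k=2$, $n=3$ and $t=0$. Then
\[
\sigma_{\{-3,1\}}=\omega_1,\qquad \sigma_{\{-2,1\}}=h_1\omega_1-\omega_2,\qquad \sigma_{\{-2,3\}}=\omega_3 .
\]
By \eqref{eq:rec}, $\omega_3=h_1\omega_2-h_1^2\omega_1$. Hence $h_1\sigma_{\{-2,1\}}=-\sigma_{\{-2,3\}}$.
\end{ex}

\begin{remark}
Consider a vector bundle over a manifold $M$, with a hermitian form of signature $(n,q)$ and a complete isotropic flag of subbundles. Its structure group reduces to $K$. An isotropic subbundle of rank $k$ then defines a map $M\to EK\times_K\IG$. If the subbundle is transverse to the cells, the locus of points where it satisfies \eqref{eq:cl} is dual to the pullback of $\Phi(P_A)$.
\end{remark}

\section{Isotropic flags}\label{s:4}

Let $\eF$ be the manifold of isotropic flags $F_1\subset\dots\subset F_n$. Such a flag is a complete flag $D_\bullet$ in $E$ together with an isometry $S:E\to E'$. So $\eF=\Fl(E)\times\IG_n(n,q)$, and by Corollary \ref{cor:ring},
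\[
H_K^*(\eF)=H_K^*(\Fl(E))\otimes\Lambda[\omega_1,\dots,\omega_n].
\]
In this section $x_i=c_1((D_i/D_{i-1})^*)$.

The Bruhat cells of $\eF$ are indexed by the signed permutations $w=(w_1,\dots,w_n)$. The cell $W_w$ is defined by $F_i\in W_{\{w_1,\dots,w_i\}}$ for all $i$. The number of cells equals the total Betti number, so each cell is a cycle. The dual classes $\sigma_w$, defined up to sign, form a basis.

For $i<n$, let $w\ssf_i$ be $w$ with $w_i$ and $w_{i+1}$ exchanged. Let $w\ssf_n$ be $w$ with the sign of $w_n$ changed. The cell of $w_\circ=(n,\dots,1)$ is a point.

For $i<n$, let $\partial_i$ be the usual divided difference in $x_i,x_{i+1}$, with the $\omega_j$ treated as constants. Let $\partial_n$ be the odd derivation which is linear over $H_K^*(\Fl(E))$ and satisfies
\[
\partial_n\omega_j=x_n^{j-1},\qquad 1\le j\le n .
\]

\begin{theorem}\label{th:flag}
If $w=w_\circ\ssf_{i_1}\cdots\ssf_{i_l}$ with $l$ minimal, then
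\[
\sigma_w=\pm\,\partial_{i_l}\cdots\partial_{i_1}\Bigl(\omega_1\cdots\omega_n\prod_{i+j\le n}(x_i-t_j)\Bigr).
\]
\end{theorem}

\begin{proof}
We follow the method of \cite{BGG,De,Fu}. By Corollary \ref{cor:max}, the point $S=\iota$ of $\IG_n(n,q)$ has class $\omega_1\cdots\omega_n$. The remaining product is the class of the point $D_i=\operatorname{span}(\ve_{n-i+1},\dots,\ve_n)$ of $\Fl(E)$. This settles the case $l=0$.

Let $p_i$ be the fibration that forgets $F_i$. Suppose $W_{w\ssf_i}$ has larger dimension than $W_w$. By the Bruhat decomposition, $p_i$ maps $W_w$ diffeomorphically onto a cell whose preimage is $W_w\sqcup W_{w\ssf_i}$. Hence $p_i^*p_{i*}\sigma_w=\pm\sigma_{w\ssf_i}$. For $i<n$, the fibration comes from the usual $\bC\bP^1$-bundle on $\Fl(E)$, so $p_i^*p_{i*}=\pm\partial_i$.

The fibre of $p_n$ is the unit sphere in $\Hom(D_{n-1}^\perp,(SD_{n-1})^\perp)$, of dimension $2(q-n)+1$. All the $x_i$ are pulled back by $p_n$. Put
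\[
\theta_i=\pi_*\Bigl(\xi\prod_{j>i}(z-x_j)\Bigr),\qquad 1\le i\le n.
\]
The product is dual to $\bP(D_i)\subset\bP(E)$, so $\theta_i$ is the fibre integral of $\xi$ over $\bP(D_i)$. It depends only on $F_i$, and for $i<n$ it is pulled back by $p_n$.

The $\theta_i$ are related to $\omega_n,\dots,\omega_1$ by a unitriangular matrix. So every class can be written $\gamma+\theta_n\gamma'$, where $\gamma,\gamma'$ are polynomials in $\theta_1,\dots,\theta_{n-1}$ over $H_K^*(\Fl(E))$. The degree of $\theta_n=\omega_1$ is the dimension of the fibre. Therefore $p_n^*p_{n*}(\gamma+\theta_n\gamma')=c\gamma'$ for some integer $c$. Since the image of $\sigma_{w_\circ}$ belongs to a basis, $c=\pm1$.

Thus $p_n^*p_{n*}=\pm\partial/\partial\theta_n$. Finally, for $j\le n$ the polynomial $z^{j-1}-x_n^{j-1}$ is a combination of the products $\prod_{s>i}(z-x_s)$ with $1\le i<n$. Hence $\partial\omega_j/\partial\theta_n=x_n^{j-1}$.
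\end{proof}

A manifold of partial isotropic flags is a flag bundle over some $\IG_k(n,q)$, so the same Betti number count shows that its cells are cycles. Its Schubert classes pull back to distinct classes $\pm\sigma_w$. Theorem \ref{th:flag} therefore covers all flag manifolds of $U(n,q)$.

\begin{remark}
For $i<n$ we have $\partial_i\theta_i=\theta_{i+1}$. Up to sign, this is the relation in the polynomial representation of the extended nilHecke algebra of Naisse and Vaz \cite{NV}, studied further in \cite{AEHL}.
\end{remark}

\section{Intersection theory}\label{s:5}

We return to $\IG=\IG_k(n,q)$, where $x_1,\dots,x_k$ are the Chern roots of $D^*$. It is convenient to compute in the ring $\bZ[t][x_1,\dots,x_k]^{S_k}\otimes\Lambda[\omega_1,\dots,\omega_k]$, with $\omega_j$ defined by \eqref{eq:rec} for $j>k$. This ring maps to $H_K^*(\IG)$. As in Solomon's theorem \cite{So}, it embeds in $\bQ(t,x)\otimes\Lambda[\eta_1,\dots,\eta_k]$, in such a way that for all $p\ge0$
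\begin{equation}\label{eq:eta}
\omega_{p+1}=\sum_{i=1}^k x_i^p\,\eta_i,\qquad
h_{p-k+1}=\sum_{i=1}^k\frac{x_i^p}{\prod_{j\ne i}(x_i-x_j)} .
\end{equation}
Indeed, the Vandermonde matrix is invertible, and the first sums satisfy \eqref{eq:rec}. In particular,
\begin{equation}\label{eq:det}
\omega_{p_1+1}\cdots\omega_{p_k+1}=\frac{\det(x_i^{p_j})}{\prod_{i<j}(x_j-x_i)}\;\omega_1\cdots\omega_k .
\end{equation}

By Corollary \ref{cor:ring}, the class $\omega_1\cdots\omega_k$ integrates to $\pm1$ over the fibres of $\IG\to\Gr_k(E)$. We orient $\IG$ so that the sign is $+$.

Given admissible sets $A,B,C$, write $P_A,P_B,P_C$ in disjoint sets of variables. List the variables attached to $A^+$, $B^+$, $C^+$, in this order and each set increasingly, as $x_1,\dots,x_m$. Call the other variables $y_1,\dots,y_{3k-m}$.

\begin{theorem}[Product formula]\label{th:prod}
If $m\ne k$, then $\int\sigma_A\sigma_B\sigma_C=0$. If $m=k$, then
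\[
\int\sigma_A\sigma_B\sigma_C=\Bigl[\prod_i x_i^{-1}\prod_l y_l^{-1}\Bigr]\ \frac{P_AP_BP_C\ \prod_{i<j}(x_i-x_j)}{\prod_{i,s}(x_i-t_s)\ \prod_{i,l}(y_l-x_i)},
\]
where the fraction is expanded for $|y|\gg|x|\gg|t|$. Moreover $\epsilon_C:=\int\sigma_C\sigma_{-C}=\pm1$, and
\[
c_{AB}^C=\epsilon_C\int\sigma_A\sigma_B\sigma_{-C}.
\]
In particular, the structure constants do not depend on $q$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:G} and \eqref{eq:rec}, the product is homogeneous of degree $m$ in $\omega_1,\dots,\omega_k$. It vanishes if $m>k$. If $m<k$, its integral over the fibres of $\IG\to\Gr_k(E)$ vanishes for degree reasons.

Let $m=k$. The localization formula on the Grassmannian says that, for symmetric $f$,
\[
\int_{\Gr_k(E)}f=\frac1{k!}\Bigl[\prod_i x_i^{-1}\Bigr]\frac{f\,\prod_{i\ne j}(x_i-x_j)}{\prod_{i,s}(x_i-t_s)}
\]
(compare \cite{DP}). Combine this with \eqref{eq:det}. The $k!$ terms of the determinant contribute equally, so
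\[
\int\omega_{p_1+1}\cdots\omega_{p_k+1}f=\Bigl[\prod_i x_i^{-1}\Bigr]\frac{x_1^{p_1}\cdots x_k^{p_k}\,f\,\prod_{i<j}(x_i-x_j)}{\prod_{i,s}(x_i-t_s)} .
\]
Since $h_{p-k+1}=[y^{-1}]\,y^p/\prod_i(y-x_i)$, the first formula follows by linearity.

The class $\sigma_{-C}$ is dual, up to sign, to the closure of $Y_C=\bJ W_{-C}$. By Lemma \ref{lem:cell}(b), $\int\sigma_A\sigma_{-C}$ is zero unless $C\ge A$, and it is $\pm1$ for $C=A$. For $C>A$ it has negative degree, so it is zero. This proves the formula for $c_{AB}^C$. The sign $\epsilon_C$ is itself a triple integral, with third factor the Schubert class $1$.
\end{proof}

\section{Graph polynomials as structure constants}\label{s:6}

From now on we use ordinary cohomology, and $k=2m$. For a set $I=\{i_1<\dots<i_m\}$ of positive integers, let
\[
\lambda(I)=(i_m-m,\dots,i_1-1),\qquad \omega_I=\omega_{i_1}\cdots\omega_{i_m}.
\]
For disjoint $I,J$, let $\epsilon(I,J)$ be the sign of the permutation that sorts $(I,J)$. We write $s_\lambda$ for the Schur polynomials and $L^\lambda_{\mu\nu}$ for the Littlewood--Richardson coefficients \cite{Mac}.

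Call $A$ \emph{separated} if $\#A^+=\#A^-=m$ and $\max A^++\max A^-<0$. Its \emph{shape} is the pair of partitions $(\lambda(A^+),\lambda(A^-+n+1))$.

\begin{lemma}\label{lem:sep}
Let $A,B$ be separated, of shapes $(\alpha,\beta)$ and $(\alpha',\beta')$. Let $C\subset\{1,\dots,n\}$ have $2m$ elements. Then
\[
c_{AB}^C=\sum_{\substack{I\sqcup J=C\\ \#I=m}}\epsilon(I,J)\,L^{\lambda(I)}_{\alpha\beta'}\,L^{\lambda(J)}_{\alpha'\beta}.
\]
\end{lemma}

\begin{proof}
For an $m$-element set $U\subset\{1,\dots,k\}$ put
\[
\zeta_U=\prod_{i<j\in U}(x_j-x_i)\prod_{i\in U}\eta_i .
\]
By \eqref{eq:eta}, $\omega_I=\sum_U s_{\lambda(I)}(x_U)\zeta_U$.

Also by \eqref{eq:eta}, $\Phi(P_A)$ is a sum over the maps $f:A\to\{1,\dots,k\}$, with $z_a$ evaluated at $x_{f(a)}$. Since $A$ is separated, $P_A$ contains $z_b-z_c$ for every $b\in A^-$ and every $c>b$ in $A$. These factors and the anticommutation of the $\eta_i$ leave only the bijections $f$. After cancellation, the remaining denominator is $\prod(x_{f(b)}-x_{f(b')})$, taken over $b'<b$ in $A^-$. Summing over the bijections with $f(A^+)=U$, and using the bialternant formula, we get
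\[
\Phi(P_A)=\sum_U s_\alpha(x_U)\,s_\beta(x_{U^c})\,\zeta_U .
\]
Now $\zeta_U\zeta_{U'}=0$ unless $U'=U^c$. Therefore
\[
\Phi(P_A)\Phi(P_B)=\sum_U (s_\alpha s_{\beta'})(x_U)\,(s_{\alpha'}s_\beta)(x_{U^c})\,\zeta_U\zeta_{U^c}
=\sum_{I,J}L^{\lambda(I)}_{\alpha\beta'}L^{\lambda(J)}_{\alpha'\beta}\,\omega_I\omega_J .
\]
In cohomology, $\omega_I\omega_J=\epsilon(I,J)\sigma_{I\cup J}$ if $I,J$ are disjoint subsets of $\{1,\dots,n\}$, by Theorem \ref{th:G}. Otherwise $\omega_I\omega_J=0$.
\end{proof}

Let $\Gamma$ be a loopless multigraph on $\{1,\dots,N\}$, with edges $\{p_e<p'_e\}$, $e=1,\dots,m$. Its \emph{graph polynomial}, known from the work of Alon and Tarsi \cite{AT}, is
\[
f_\Gamma=\prod_{e=1}^m(y_{p_e}-y_{p'_e}).
\]
Every monomial $y^d$ that occurs in it satisfies
\begin{equation}\label{eq:d}
\sum_v d_v=m,\qquad 0\le d_v\le\deg v .
\end{equation}

\begin{theorem}\label{th:graph}
Let $d$ satisfy \eqref{eq:d}, and let $q\ge n\ge(N+2)m$. There are explicit admissible sets $A,B,C$ for $\IG_{2m}(n,q)$ such that
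\[
c_{AB}^C=(-1)^{\binom m2}\,[y^d]f_\Gamma .
\]
\end{theorem}

\begin{proof}
Put $M_e=(N+1)(e-1)+1$ and $\mu=\lambda(\{M_1,\dots,M_m\})$. Let $\nu$ be the partition with $d_v$ parts equal to $v$, for each vertex $v$. Let $\tau$ be the partition with $\deg v-d_v$ parts equal to $v$. Both have $m$ parts, each at most $N$.

Take $A$ of shape $(\mu,\tau)$ and $B$ of shape $(\mu,\nu)$. They are separated, because $M_m+(N+m-n-1)<0$. Take
\[
C=\{M_e+p_e,\ M_e+p'_e:\ 1\le e\le m\}\subset\{1,\dots,n\}.
\]
Lemma \ref{lem:sep} gives
\begin{equation}\label{eq:sum}
c_{AB}^C=\sum_{I\sqcup J=C}\epsilon(I,J)\,L^{\lambda(I)}_{\mu\nu}L^{\lambda(J)}_{\mu\tau}.
\end{equation}

In a nonzero term, both $\lambda(I)$ and $\lambda(J)$ contain $\mu$. So each of $I,J$ has at most $e$ elements below $M_{e+1}$, while $C$ has exactly $2e$. It follows that $I$ and $J$ each contain one element of every pair $\{M_e+p_e,M_e+p'_e\}$. Write
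\[
I=\{M_e+\kappa_e\},\qquad J=\{M_e+\kappa'_e\},\qquad\{\kappa_e,\kappa_e'\}=\{p_e,p_e'\}.
\]
Such a choice amounts to a term $\pm\prod_e y_{\kappa_e}$ in the expansion of $f_\Gamma$. The sign $\epsilon(I,J)$ is $(-1)^{\binom m2}$ times the sign of that term.

Since $M_e+\kappa_e<M_{e+1}$, the skew shape $\lambda(I)/\mu$ is a horizontal strip with rows of lengths $\kappa_e$. Its skew Schur function is the product of the complete symmetric functions of degrees $\kappa_e$. So $L^{\lambda(I)}_{\mu\nu}$ is the Kostka number $K_{\nu\kappa}$, and likewise $L^{\lambda(J)}_{\mu\tau}=K_{\tau\kappa'}$.

If $K_{\nu\kappa}\neq0$, then $\nu$ dominates the decreasing rearrangement of $\kappa$. By strict convexity $\sum\kappa_e^2\le\sum\nu_e^2$, with equality only if $\kappa$ is a rearrangement of $\nu$. The same holds for $\kappa'$ and $\tau$. On the other hand,
\[
\sum_e(\kappa_e^2+\kappa_e'^2)=\sum_v v^2\deg v=\sum_e(\nu_e^2+\tau_e^2).
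\]
Hence a term of \eqref{eq:sum} is nonzero exactly when $\kappa$ is a rearrangement of $\nu$, that is, when $\prod_e y_{\kappa_e}=y^d$. In that case $\kappa'$ is a rearrangement of $\tau$, and both Kostka numbers equal $1$.
\end{proof}

We now regard $c_{AB}^C$ as a function of $(n,A,B,C)$, with each admissible set written as a word of length $n$ in the letters $+,0,-$. In the analogous unary encoding, the classical Littlewood--Richardson rule places $L^\lambda_{\mu\nu}$ in $\SP$. The same is true of any rule that counts tableaux, puzzles or other objects of polynomial size which can be checked in polynomial time.

\begin{corollary}\label{cor:hard}
The function $c_{AB}^C$ belongs to $\mathsf{GapP}$, and deciding whether it vanishes is $\CP$-complete. If $|c_{AB}^C|$ belongs to $\SP$, then the polynomial hierarchy collapses to its second level.
\end{corollary}

\begin{proof}
Set $t=0$ in Theorem \ref{th:prod}, and expand every linear factor and every geometric series. Only exponents bounded by a polynomial in $n$ can contribute. So each triple integral is a signed count of objects of polynomial size, checkable in polynomial time. The same then holds for $c_{AB}^C$, which is a product of two such integrals. Thus the function is in $\mathsf{GapP}$, and its vanishing is in $\CP$.

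Hardness follows from Lemma \ref{lem:red} and Theorem \ref{th:graph}. The last assertion follows from fact (ii) of the appendix.
\end{proof}

The corollary concerns absolute values, so it holds for every choice of orientations of the Schubert cells.

\appendix

\section{Counting complexity}

A function is in $\SP$ if it counts witnesses of polynomial length that can be checked in polynomial time. The class $\mathsf{GapP}$ consists of the differences of two such functions. The class $\CP$ consists of the zero sets of $\mathsf{GapP}$ functions. Hardness refers to polynomial time many-one reductions. We use two known facts; see \cite[\S\S3.1--3.2]{IPP}.

\begin{enumerate}
\item[(i)] For each $f\in\SP$ and each input $x$, one can construct in polynomial time a finite set of size divisible by $3$, and a family of its $3$-element subsets, with exactly $f(x)$ exact covers. An exact cover is a subfamily that partitions the set.
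\item[(ii)] If the zero set of an integer function $f$ is $\CP$-hard and $|f|\in\SP$, then $\mathsf{coNP}=\CP$, and the polynomial hierarchy equals its second level.
\end{enumerate}

Evaluating the coefficients of graph polynomials is known to be $\SP$-hard; see \cite{Dv}. We need a statement about their vanishing.

\begin{lemma}\label{lem:red}
Let $f_1,f_2\in\SP$. From an input $x$ one can construct in polynomial time a multigraph $\Gamma$, a vector $d$ satisfying \eqref{eq:d}, and an integer $u$, such that
\[
[y^d]f_\Gamma=\pm8^u\bigl(f_1(x)-f_2(x)\bigr).
\]
\end{lemma}

\begin{proof}
By (i), the numbers $f_1(x)$ and $f_2(x)$ count the exact covers of disjoint sets $U_1$ and $U_2$. After adding isolated triples, we may assume $\#U_1=\#U_2=s\ge3$.

We first merge the two instances by the standard wheel gadget \cite{GJ}; a similar joining step occurs in \cite{IPP}. List $U_1\cup U_2$ as $a_1,\dots,a_{2s}$, with the odd indices in $U_1$ and the even ones in $U_2$. Add new elements $b_i$, $i\in\bZ/2s$, and the triples $\{a_i,b_i,b_{i+1}\}$. An exact cover must use either all the odd new triples or all the even ones. In the first case it is completed by an exact cover of $U_2$, and in the second by one of $U_1$.

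Give the first new triple the sign $-1$, and every other triple the sign $+1$. The signed number of exact covers is then $f_1(x)-f_2(x)$. Let $3u=4s$ be the number of elements, and let $g\ge2s$ be the number of triples.

Take a variable $y_a$ for each element, and one further variable $w$. For a triple $\{a,b,c\}$ of sign $\epsilon$, we have
\[
\prod_{\substack{\epsilon_1,\epsilon_2,\epsilon_3=\pm1\\ \epsilon_1\epsilon_2\epsilon_3=\epsilon}}(w+\epsilon_1y_a+\epsilon_2y_b+\epsilon_3y_c)\equiv w^4+8\epsilon\,w\,y_ay_by_c\pmod{y_a^2,\,y_b^2,\,y_c^2}.
\]
Multiply these expressions over all the triples. The coefficient of $w^{4g-3u}\prod_a y_a$ in the product is $8^u(f_1(x)-f_2(x))$.

It remains to replace the linear forms by differences of variables. Using a new variable $v$ for each form, write
\[
w+\epsilon_1y_a+\epsilon_2y_b+\epsilon_3y_c=[v^3]\,(v+w)(v+\epsilon_1y_a)(v+\epsilon_2y_b)(v+\epsilon_3y_c).
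\]
Then, using a new variable $v'$ for each factor that is a sum, write
\[
v+y=-[v']\,(v'-v)(v'-y).
\]
The result is, up to sign, a coefficient of the graph polynomial of a loopless multigraph with $O(g)$ vertices and edges. Each step raises the degrees of the product and of the monomial equally. Every element lies in some triple, and the exponent of $w$ is between $0$ and $4g$. So \eqref{eq:d} holds.
\end{proof}

\end{document}
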